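# The discouragement effect beyond all orders: exponential asymptotics and phase reversal in player-funded tug-of-war

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Trail of Lost Pennies $\mathrm{TLP}(\kappa,\rho)$ is a player-funded tug-of-war game on the integers whose scaling limit is Brownian Boost. It has a time-invariant Nash equilibrium exactly when the ratio of the two prizes lies in a window $[\lambda_{\max}^{-1},\lambda_{\max}]$. Hammond bounded the width of this window by a power of $\kappa$. His numerics showed that the width is in fact minute, that it oscillates, and that it seems to vanish along a family of curves.

We find the asymptotics of the width, prefactor included, in both high-noise limits $\rho\searrow0$ and $\kappa\searrow0$. The width is exponentially small in $1/(\kappa\rho^2)$, and the formulas exhibit infinitely many reversals of phase. We also prove that, for small $\rho$, the window does not close at these reversals. In particular, $\lambda_{\max}(1,\rho)=1$ has at most finitely many solutions.

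## Preface

Fix $(\kappa,\rho)\in(0,1]^2$ and place a counter on $\mathbb Z$. At each turn, Maxine and Mina pay stakes $\mathsf a,\mathsf b\ge0$ from their own funds. The counter steps right with probability
$$\frac{1-\kappa}{2}+\kappa\,\frac{\mathsf a^\rho}{\mathsf a^\rho+\mathsf b^\rho},$$
and otherwise it steps left. Maxine collects one unit if the counter tends to $+\infty$. Mina collects $\lambda$ if it tends to $-\infty$.

How far may $\lambda$ be from one before the player with less to gain is so discouraged that no equilibrium survives? The numerics in Hammond's study [H2] raise three questions.

- *Why is the tolerance so small?* It is about $10^{-4}$ at $(\kappa,\rho)=(1,1)$, and about $10^{-270}$ at $(0.2,0.2)$.
- *Why does it oscillate?* As $\rho$ falls, the tolerance repeatedly collapses and recovers.
- *Does it really vanish when it collapses?* Nine apparent roots were found on the line $\kappa=1$, and Hammond asks whether there are infinitely many.

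We approach all three by letting the counter's location be a complex number.

## Chapter 1. Introduction

### 1.1 The Trail of Lost Pennies: setup and signposts

Two rules complete the game. A turn with no stakes is decided by a fair coin, and both players receive a fixed negative payment if the counter fails to escape. A strategy is *time-invariant* if its stake depends only on the counter's present location.

At a time-invariant Nash equilibrium, let $m_i$ and $n_i$ be Maxine's and Mina's mean net receipts from site $i$. Set
$$M_i=m_{i+1}-m_{i-1},\qquad N_i=n_{i-1}-n_{i+1},\qquad \theta_i=\tfrac\rho2\log(M_i/N_i).$$
With $t=\tanh\theta$ and $2\gamma_\pm(\theta)=1+\kappa t\pm\frac{\kappa\rho}2(1-t^2)$, the equilibrium equations read
$$M_{i+1}\gamma_-(\theta_{i+1})=M_i\big(1-\gamma_-(\theta_i)\big),\qquad N_{i+1}\gamma_+(\theta_{i+1})=N_i\big(1-\gamma_+(\theta_i)\big).\tag{1.1}$$

We take the following facts from [H2, Theorems 1.3, 1.4, 1.6 and 1.11, Lemmas 2.1 and 3.3, Proposition 2.9].

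1. Every positive pair $(M_0,N_0)$ extends uniquely to a positive solution of (1.1) on $\mathbb Z$, and this solution is summable. The map $\theta_i\mapsto\theta_{i+1}$ is an increasing bijection of $\mathbb R$ lying above the diagonal.
2. The *central ratio* $x=N_0\gamma_+(\theta_0)/(M_0\gamma_-(\theta_0))\in(0,\infty)$ indexes the solutions up to dilation.
3. The *Mina margin map* $\mathcal M_{\kappa,\rho}(x)=\sum_iN_i/\sum_iM_i$ satisfies $\mathcal M_{\kappa,\rho}(1)=1$, and its range has the form $[\lambda_{\max}^{-1},\lambda_{\max}]$.
4. A time-invariant Nash equilibrium exists if and only if $\lambda$ lies in this range.

We also use that $\lambda_{\max}(1,1)>1$, which is proved in [H1].

We will see that $\mathcal M_{\kappa,\rho}-1$ is close to a sine wave. Following [H2], a change in the sign of $\mathcal M_{\kappa,\rho}'(1)$ as the parameters vary is called a *phase reversal*.

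### 1.2 Earlier work, in economics and dynamics

Tug-of-war contests and the discouragement effect go back to Harris and Vickers [HV]. Equilibria on finite boards under the Tullock rule and its relatives are studied in [KST, ET, DFLW]. The window $[\lambda_{\max}^{-1},\lambda_{\max}]$ was found in [H1]. To our knowledge, the best earlier asymptotic information is [H2, Theorem 1.23]: $\lambda_{\max}-1\le C\kappa^\eta$ for small $\kappa$, with $\eta\in(0,1)$ unspecified. That $\lambda_{\max}\to1$ as $\rho\searrow0$ was a surmise.

Our methods belong to the study of exponentially small effects of discretization [FS, FrS]. Analysing a difference equation near a complex singularity of its limiting flow is Lazutkin's strategy for separatrix splitting; see [G, BGM]. Gluing a fundamental strip into a cylinder is a standard device of holomorphic dynamics. One constant below is an Écalle–Voronin invariant [DS]. We prove that it is non-zero by inductive bounds on the coefficients of a formal series, an approach used for differential equations in [CCK].

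### 1.3 The width of the window

Set
$$\Lambda(\kappa)=\int_0^\kappa\frac{\log(1/x)}{1-x^2}\,dx,\qquad I(\kappa)=\frac{1+\kappa^2}{\kappa}\Big(\frac{\pi^2}2-\Lambda(\kappa)\Big)+\log\frac1\kappa .$$
Thus $I(1)=3\pi^2/4$, and $I(\kappa)=\frac{\pi^2}{2\kappa}-1+o(1)$ as $\kappa\searrow0$. The first result covers every way of approaching high noise.

**Theorem 1.1.** *As $\kappa\rho^2\to0$ within $(0,1]^2$,*
$$\lambda_{\max}(\kappa,\rho)-1\le\exp\big\{-(1-o(1))\,I(\kappa)\rho^{-2}\big\}.$$

The next two results show that this rate is attained in both limits. Write $c_\pm=(\sqrt3\pm1)e^{\pm\sqrt3/2}$, and set
$$S(\kappa,\rho)=\sum_\pm c_\pm\sin\Big(\frac\pi\rho\big(\sqrt3\,\kappa\pm\tfrac12\big)-\frac\pi4\Big),$$
$$\mathcal A(\kappa,\rho)=\frac{3^{3/4}}{\sqrt{2\pi^3}}\,\frac{\rho^{7/2}}{\kappa^{3/2}}\exp\Big\{-\frac{I(\kappa)}{\rho^2}+\pi^2\big(\kappa-\tfrac12\big)-2\kappa\Lambda(\kappa)-\tfrac52\Big\}.$$

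**Theorem 1.2.** *Let $\kappa_0\in(0,1]$. As $\rho\searrow0$, uniformly for $\kappa\in[\kappa_0,1]$ and bounded real $y$,*
$$\mathcal M_{\kappa,\rho}(e^{2\kappa\rho y})-1=-\mathcal A(\kappa,\rho)\big(S(\kappa,\rho)\sin2\pi y+o(1)\big).$$
*The formula may be differentiated at $y=0$. Moreover, $\lambda_{\max}-1=\mathcal A\cdot(|S|+o(1))$.*

For the Brownian Boost limit, define $g_1=1/18$ and
$$\sum_{k=1}^n(-1)^kg_k\binom{2n+4k-3}{2n-2k+1}=0\qquad(n\ge2).\tag{1.2}$$
Then set
$$\Theta=\pi\lim_{k\to\infty}\frac{g_k\,(\pi/3)^{2k-1}}{(2k-2)!},\qquad J(\rho)=\int_{\mathbb R}e^{-\rho^{-2}\sinh^2\theta+\theta/\rho}\cosh^2\theta\,d\theta,$$
$$\mathcal B(\kappa,\rho)=\frac{4\Theta\,\kappa\rho^2}{J(\rho)}\exp\Big\{-\frac{\pi^2}{2\kappa\rho^2}+\frac1{\rho^2}\Big\}.$$

**Theorem 1.3.** *The limit $\Theta$ exists and is positive. Let $\rho_0\in(0,1]$. As $\kappa\searrow0$, uniformly for $\rho\in[\rho_0,1]$ and bounded real $y$,*
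$$\mathcal M_{\kappa,\rho}(e^{2\kappa\rho y})-1=-\mathcal B(\kappa,\rho)\Big(\sin\frac{\pi}{2\rho}\,\sin2\pi y+o(1)\Big).$$
*The formula may be differentiated at $y=0$. Moreover, $\lambda_{\max}-1=\mathcal B\cdot(|\sin\frac\pi{2\rho}|+o(1))$.*

For example,
$$\lambda_{\max}(\kappa,1)-1\sim\frac{8e\Theta}{3\sqrt\pi}\,\kappa\,e^{-\pi^2/(2\kappa)}.$$
The theorem also shows that phase reversals accumulate on $\{0\}\times(0,1]$ precisely at $\rho=\frac12,\frac14,\frac16,\dots$

The leading term in Theorem 1.2 vanishes along curves. The window nevertheless stays open.

**Theorem 1.4.** *For every $\kappa_0\in(0,1]$ there are $C,\rho_1>0$ such that $\lambda_{\max}(\kappa,\rho)-1\ge e^{-C/\rho^2}$ for all $\kappa\in[\kappa_0,1]$ and $\rho\le\rho_1$.*

**Corollary 1.5.** *For each $\kappa\in(0,1]$, infinitely many phase reversals occur as $\rho\searrow0$. The function $\rho\mapsto\lambda_{\max}(1,\rho)-1$ has at most finitely many roots in $(0,1]$.*

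*Remark.* The zeros of $S(1,\cdot)$ may be compared with the apparent roots reported in [H2].

| index | 1 | 2 | 3 | 4 | 8 | 9 |
|---|---|---|---|---|---|---|
| zero of $S(1,\cdot)$ | 0.99 | 0.69 | 0.53 | 0.42 | 0.24 | 0.22 |
| value in [H2] | 0.96 | 0.70 | 0.53 | 0.43 | 0.24 | 0.22 |

At $(0.2,0.2)$ we have $\mathcal A|S|\approx7\cdot10^{-272}$, while the reported value lies between $10^{-271}$ and $10^{-270}$. No proof below uses these comparisons.

### 1.4 Structure of the article

Chapter 2 interpolates equilibria holomorphically and expresses the Mina margin by contour integrals. Chapter 3 proves Theorem 1.1. Chapter 4 treats low $\rho$, where the oscillation arises from two complex turning points; it proves Theorems 1.2 and 1.4 and Corollary 1.5. Chapter 5 proves Theorem 1.3.

Throughout, $h=\kappa\rho^2$ and $T=1+|t|$. The forward difference and the error of the trapezoid rule are written
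$$\Delta f(z)=f(z+1)-f(z),\qquad \mathcal Tf(z)=\tfrac12\big(f(z)+f(z+1)\big)-\int_z^{z+1}f .$$
Note that $|\mathcal Tf(z)|\le\sup_{[z,z+1]}|f''|$.

## Chapter 2. Equilibria at complex locations

We first recast (1.1) as a trapezoid rule. We then build exact holomorphic solutions, and finally we sum them.

### 2.1 The trapezoid form

Define functions of $\theta$ by
$$\chi=\operatorname{artanh}(\kappa t),\qquad v=\chi'=\frac{\kappa}{\cosh^2\theta-\kappa^2\sinh^2\theta},\qquad a=\frac{\rho v}2,\qquad b=\kappa ta .$$
Then $2\gamma_\pm=(1+\kappa t)(1\pm(a-b))$ and $2(1-\gamma_\pm)=(1-\kappa t)(1\mp(a+b))$. Set
$$V=\rho\big[\operatorname{artanh}(a+b)+\operatorname{artanh}(a-b)\big],\qquad G=\theta+\tfrac\rho2\big[\operatorname{artanh}(a+b)-\operatorname{artanh}(a-b)\big],$$
$$X=\chi+\tfrac14\log\frac{1-(a-b)^2}{1-(a+b)^2},\qquad A=\frac{\cosh\chi}{\big[(1-(a+b)^2)(1-(a-b)^2)\big]^{1/4}} .$$
The function $\chi$ is continued analytically from the real line. The other branches are principal, since $|a\pm b|<1$ wherever we work.

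Write $M_i=P_iA(\theta_i)e^{\theta_i/\rho}$ and $N_i=P_iA(\theta_i)e^{-\theta_i/\rho}$. The quotient and the product of the equations (1.1) become
$$G(\theta_{i+1})-G(\theta_i)=\tfrac12\big(V(\theta_i)+V(\theta_{i+1})\big),\qquad \log\frac{P_{i+1}}{P_i}=-X(\theta_i)-X(\theta_{i+1}).\tag{2.1}$$
The central ratio is $x=\exp\{-\frac2\rho(G-V/2)(\theta_0)\}$.

The flow that (2.1) discretizes has time function
$$W(\theta)=\int_0^\theta G'/V .$$
Let $\vartheta$ be the inverse of $W$ near zero, and put $\mathsf V=V\circ\vartheta$ and $\mathsf X=X\circ\vartheta$.

### 2.2 Holomorphic interpolation

Given $L_0\ge1$, let $\mathcal R_n=\{|\operatorname{Re}w|<n,\ |\operatorname{Im}w|<L_0+n\}$, and set
$$\|g\|=\sum_{j\in\mathbb Z}\sup\big\{|g(w)|:w\in\mathcal R_9,\ |\operatorname{Im}w-j|\le1\big\}.$$

**Lemma 2.1.** *Let $\mathsf e$ and $g$ be holomorphic on $\mathcal R_9$ and real on the real axis, with $\|g\|$ finite and $\|\mathsf e\|$ at most a small absolute constant. Put $\tau(w)=w+1+\mathsf e(w)$. Then $f\circ\tau-f=g$ has a holomorphic solution on $\mathcal R_4$ that is real on the real axis, vanishes at zero, and satisfies $|f|\le C\|g\|$. The constant $C$ is absolute.*

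**Proof.** Consider the region swept by the segments $[iy,\tau(iy)]$ for $|y|<L_0+8$. Gluing its two long sides by $\tau$ gives a Riemann surface that is conformally a bounded plane annulus.

Take a smooth function $\varsigma$ that equals $0$ on $(-\infty,\frac13]$ and $1$ on $[\frac23,\infty)$. Set $f_0(w)=\varsigma(\operatorname{Re}w)\,g(\tau^{-1}w)$. This function has the required jump across the seam. The form $\bar\partial f_0$ is smooth on the annulus and has $L^2$-norm $O(\|g\|)$.

The Cauchy transform provides $f_1$ on the annulus with $\bar\partial f_1=\bar\partial f_0$. We have $\|df_1\|_{L^2}=O(\|g\|)$, because the Beurling transform is an $L^2$-isometry and the $L^2$-norm of a one-form is conformally invariant.

So $f=f_0-f_1$ is holomorphic, and the functional equation extends it to $\mathcal R_6$ with $\|f'\|_{L^2}=O(\|g\|)$. Hence $f'=O(\|g\|)$ on $\mathcal R_5$. It follows that
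$$\frac d{dw}\int_w^{w+1}f=\Delta f(w)=g(w)+O\big(|\mathsf e(w)|\,\|g\|\big).$$
Integrating along the imaginary axis shows that $f-f(0)=O(\|g\|)$ on $\mathcal R_4$. Subtract $f(0)$, and then average $f(w)$ with $\overline{f(\bar w)}$. ∎

Let $\Omega$ be a union of at most two closed axis-parallel rectangles centred at zero, of height at least two. An infinite horizontal strip counts as a rectangle. Let $\delta:\Omega\to(0,\infty)$ be $1$-Lipschitz. We call $(\Omega,\delta)$ *admissible*, with constant $C_0$, if the following hold.

- The function $\vartheta$ continues holomorphically to $\Omega$, and from each $z\in\Omega$ to the disc $|w-z|<\delta(z)$. So do its compositions with $G,V,X,A$.
- On that disc, $|\mathsf X|\le C_0$ and $C_0^{-1}\le|\mathsf V/\mathsf V(z)|\le C_0$.
- The integral of $\delta^{-2}$ over each horizontal section of $\Omega$ is at most $C_0$.

Let $\eta$ be the integral of $\delta^{-2}$ over $\Omega\cap i\mathbb R$. Write $[f]$ for the supremum of $|f|$ within distance three of the point under discussion.

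**Proposition 2.2.** *Suppose that $(\Omega,\delta)$ is admissible and that $\eta+\sup\delta^{-1}$ is small enough in terms of $C_0$. There are holomorphic functions $u,p$ on the unit neighbourhood of $\Omega$, real on the real axis and zero at the origin, such that*
$$\theta(z)=\vartheta(w),\qquad P(z)=\exp\Big\{p(z)-2\int_0^w\mathsf X\Big\},\qquad w=z+u(z),$$
*solve (2.1) along each translate $z+\mathbb Z$. We have $u,p=O(\eta)$ when $|\operatorname{Re}z|\le2$. With the right-hand sides evaluated at $w$,*
$$\Delta u=\frac{\mathcal T\mathsf V}{\mathsf V}\Big(1+O\big([\mathsf V'/\mathsf V]\big)\Big),\qquad \Delta p=2\mathsf X\,\Delta u+O\big([\mathsf X'']+[\mathsf X']\,|\Delta u|\big).\tag{2.2}$$
*In particular, $\Delta u$ and $\Delta p$ are $O(\delta^{-2})$, and $u$ and $p$ are bounded.*

**Proof.** Since $(G\circ\vartheta)'=\mathsf V$, the first equation in (2.1) for the pair $\vartheta(w),\vartheta(w+1+\mathsf e)$ reads
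$$\int_{w+1}^{w+1+\mathsf e}\big(\mathsf V-\tfrac12\mathsf V'\big)=\mathcal T\mathsf V(w).$$
On the discs of radius $\delta/2$, Cauchy's estimates give $\mathsf V'/\mathsf V=O(\delta^{-1})$ and $\mathsf V''/\mathsf V=O(\delta^{-2})$. So there is a unique small solution $\mathsf e(w)$. It is holomorphic and satisfies the estimate claimed for $\Delta u$. Put $\tau(w)=w+1+\mathsf e(w)$.

The second equation in (2.1) asks that $\Delta p$ equal
$$g(w)=-2\,\mathcal T\mathsf X(w)+\int_{w+1}^{\tau(w)}(2\mathsf X-\mathsf X'),$$
and this satisfies the estimate claimed for $\Delta p$.

Take $L_0$ to be half the height of $\Omega$. Both $\|\mathsf e\|$ and $\|g\|$ are $O(\eta)$. Lemma 2.1 with right-hand side $-\mathsf e$ gives a map $w\mapsto z=w+O(\eta)$ that conjugates $\tau$ to the unit translation. Its inverse defines $u$ on $\mathcal R_3$. The lemma with right-hand side $g$ then defines $p$ there.

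Extend both functions horizontally by $w(z\pm1)=\tau^{\pm1}(w(z))$ and $\Delta p=g(w)$. The increments are $O(\delta^{-2})$. Hence $u$ stays bounded, and $w$ stays in the discs where the estimates hold. ∎

### 2.3 The margin as a contour integral

Form $M(z)$ and $N(z)$ from $\theta(z)$ and $P(z)$, and extend them along the whole real line by (1.1). Set
$$H=N-M=-2PA(\theta)\sinh(\theta/\rho),\qquad D(z)=\sum_{j\in\mathbb Z}H(z+j),\qquad F(z)=\sum_{j\in\mathbb Z}M(z+j).$$
Every solution of (1.1) arises from some $z\in[0,1]$, up to shift and dilation, and its Mina margin is $1+D(z)/F(z)$. The symmetry $(M_i,N_i)\mapsto(N_{-i},M_{-i})$ of (1.1) and $\theta(0)=0$ imply that $D(0)=0$.

For bounded $z$ and $h\to0$, we have $(G-V/2)(\theta(z))=h(z+u-\frac12+o(1))$. The central ratio is therefore $e^{2\kappa\rho y}$, where
$$y=\tfrac12-z-u(z)+o(1).\tag{2.3}$$
This relation holds for complex $z$, so it may be differentiated.

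If $\theta_i\ge2$, then $2\gamma_-(\theta_i)\ge1+\kappa/2$, and so
$$N_{i+j}\le M_{i+j}\le(1-\kappa/2)^jM_i\qquad(j\ge0).\tag{2.4}$$
A symmetric bound holds when $\theta_i\le-2$.

Let $D_k=\int_0^1D(z)e^{2\pi ikz}dz$. Suppose that $\Omega$ is bounded and that $|\theta|\ge2$ at real points within distance two of its ends. Let $\mathcal E$ be the maximum of $(M+N)/\kappa$ over those points. Let $\Gamma$ be the upper boundary of $\Omega$, run from left to right. For real $z_0$ and $q=e^{2\pi i(z-z_0)}$, the residue theorem and (2.4) give
$$D(z_0)=D_0+2\operatorname{Re}\int_\Gamma\frac{Hq}{1-q}\,dz+O(\mathcal E),\qquad D_k=\int_\Gamma He^{2\pi ikz}dz+O(\mathcal E).\tag{2.5}$$
In the first formula, we move the two outer vertical sides of $\Gamma$ inward by less than one unit, so that their real parts lie in $z_0+\frac12+\mathbb Z$. Then $|1-q|\ge\frac12$ on $\Gamma$.

## Chapter 3. The uniform exponential bound

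In this chapter we stay at a macroscopic distance from the singularities of $\vartheta$. The leading approximation to $hW$ is
$$\hat W(\theta)=\int_0^\theta\frac\kappa v=\frac{1+\kappa^2}2\,\theta+\frac{1-\kappa^2}4\sinh2\theta .$$
Put $\ell=\frac\pi4(1+\kappa^2)$.

On the strip $|\operatorname{Im}\theta|<\pi/2$ we have $\operatorname{Re}\cosh\theta>0$, so $\hat W'=\kappa^2+(1-\kappa^2)\cosh^2\theta$ does not vanish. On this strip, $|\operatorname{Im}\hat W|\ge\frac{1+\kappa^2}2|\operatorname{Im}\theta|$, and $\hat W\to\infty$ at infinity. Thus $\hat W$ is a covering over the strip $|\operatorname{Im}\hat z|<\ell$, and it has an injective holomorphic inverse $\hat\vartheta$ there. This inverse preserves the imaginary axis and the sign of the real part. These statements also hold for $\kappa=0$.

Set $Q(\hat z)=-2\operatorname{Re}\int_0^{\hat z}\chi\circ\hat\vartheta$. Differentiation in $\kappa$ shows that $\int_0^{\pi/2}\arctan(\kappa\tan\varphi)\,d\varphi=\Lambda(\kappa)$. With one integration by parts, we see that $Q(iy)$ increases on $[0,\ell)$ to the value
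$$2\int_0^{\pi/2}\arctan(\kappa\tan\varphi)\,(\cos^2\varphi+\kappa^2\sin^2\varphi)\,d\varphi=(1+\kappa^2)\Lambda-\kappa\log\tfrac1\kappa=2\pi\ell-\kappa I(\kappa).\tag{3.1}$$
The left-hand side is at most $\pi\ell$, so $\kappa I(\kappa)\ge\pi^2/4$.

**Lemma 3.1.** *Fix a small $\sigma>0$ and a large $B$, and let*
$$\Omega_1=\{|\operatorname{Re}hz|\le B/\kappa,\ |\operatorname{Im}hz|\le\ell-\sigma\}.$$
*There is $c=c(\sigma)>0$ for which the following hold uniformly as $h\to0$.*

1. *The pair $(\Omega_1,c/h)$ is admissible.*
2. *For solutions given by Proposition 2.2, both $h\log|M(z)|$ and $h\log|N(z)|$ equal $Q(hz)+o(1)$ on $\Omega_1$.*
3. *The function $Q(\xi+iy)$ is even in $\xi$. For $\xi\ge0$ and $|y|\le\ell-\sigma$, it satisfies $\partial_\xi Q\le-c\kappa\min\{1,\xi\}$.*

**Proof: (1).** The image of $\{|\operatorname{Im}\hat z|\le\ell-\sigma/2\}$ under $\hat\vartheta$ lies in a fixed proper substrip of $|\operatorname{Im}\theta|<\pi/2$. On such a substrip, $t$, $v/\kappa$ and $v'/v$ are bounded. Hence $a=O(\kappa\rho)$ and $b=O(\kappa^2\rho)$, which gives
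$$V=\rho^2v\,(1+O(\kappa h)),\qquad G'=1+O(\kappa h),\qquad X=\chi+O(\kappa h).$$
So $hW(\hat\vartheta(\hat z))=\hat z+O(h)$ for $|\hat z|\le2B/\kappa$. Inverting, $\vartheta(w)=\hat\vartheta(hw+O(h))$ on the required discs. Since $(\chi\circ\hat\vartheta)'=v^2/\kappa=O(\kappa)$, the function $\mathsf X$ is bounded on them. The bounds on $v'/v$ and $\hat\vartheta'=v/\kappa$ control $\mathsf V$. The horizontal integrals of $\delta^{-2}$ are $O(\rho^2)$.

**(2).** We have $\mathsf X(w)=\chi(\hat\vartheta(hw))+O(\kappa h)$, so $\log|P|=Q(hz)/h+O(1)$. Also $|A|\asymp1$ and $\theta=O(\log(2/\kappa))$. The latter bound makes $h|\theta|/\rho$ tend to zero.

**(3).** Evenness follows from symmetry. For $\operatorname{Re}\theta\ge0$ in the substrip, $\operatorname{Re}\chi\ge c\kappa\operatorname{Re}t\ge c\kappa\tanh\operatorname{Re}\theta$. Moreover, $|\operatorname{Re}\hat W|\le C\operatorname{Re}\theta$ when $0\le\operatorname{Re}\theta\le1$. Since $\partial_\xi Q=-2\operatorname{Re}\chi$, the bound follows. ∎

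**Proof of Theorem 1.1.** Apply Proposition 2.2 and (2.5) with $\Omega=\Omega_1$. The top side of $\Gamma$ has length $O(h^{-2})$. On it, Lemma 3.1 and (3.1) give
$$|Hq|\le\exp\big\{(-\kappa I(\kappa)+2\pi\sigma+o(1))/h\big\}.$$
At the two ends, $Q\le C-cB$ with constants independent of $B$. For large $B$, the vertical sides and $\mathcal E$ therefore obey the same bound. Since $D(0)=0$, so does $\sup|D|$. Finally, $F(z)\ge M(z)\ge c$ on $[0,1]$. Let $\sigma\searrow0$. ∎

## Chapter 4. Low $\rho$: two turning points and their interference

In this chapter, $\kappa\in[\kappa_0,1]$ and $\rho\searrow0$. We write
$$\epsilon=\rho/\kappa,\qquad \mu=(\sqrt3\,\epsilon/2)^{1/2},\qquad \theta=i\pi/2+\rho s .$$
We first describe $W$ near $i\pi/2$, where it has two critical points. We then compute each Fourier coefficient $D_k$ to second order. The first order yields Theorem 1.2, and the second yields Theorem 1.4.

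### 4.1 The flow near the singularity

Let $\mathcal N=\{3/4\le|s|\le c_0/\rho\}$, where $c_0$ is small in terms of $\kappa_0$. Define
$$R(\theta)=A(\theta)\exp\Big\{-2\int_0^\theta\big(X-\tfrac{i\pi}2\big)\,dW\Big\}.$$
We continue $R$ up the imaginary axis and into the part of $\mathcal N$ where $|\arg(is)|<3\pi/4$.

**Lemma 4.1.** *There are positive numbers $L$ and $\Xi$ such that, on $\mathcal N$,*
$$\epsilon(W-iL)=s+\frac3{4s}+O(\rho^2|s|^3),\tag{4.1}$$
$$V=\frac{4\rho\epsilon s^2}{4s^2-1}\big(1+O(\rho^2|s|^2)\big),\qquad X-\frac{i\pi}2=\frac{4\epsilon s^3}{4s^2-1}\big(1+O(\rho^2|s|^2)\big),\tag{4.2}$$
$$R=-\Xi\,\epsilon^2s^2\exp\{-s^2+O(\rho^2|s|^4)\}.\tag{4.3}$$
*The left-hand side of (4.1) is odd in $s$ and real for real $s$. Moreover,*
$$L=\frac\ell h+\frac\pi3-\frac{\pi\kappa}2+o(1),\qquad \Xi e^{-\pi L}=\exp\Big\{-\frac{I(\kappa)}{\rho^2}+\pi^2\big(\kappa-\tfrac12\big)-2\kappa\Lambda-\tfrac32+o(1)\Big\}.$$

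**Proof.** We work on $\mathcal N$ and on the imaginary segment that joins it to $\theta=0$. There $v$, $1/v$ and $v'$ are bounded, $a=O(\rho)$, and $|b|\le0.7$. Taylor expansion in $a$ gives
$$V=\frac{2\rho a}{1-b^2}\Big(1+\frac{a^2}3+O(\rho^4T^2)\Big),\qquad G'=1+\frac{\rho b'}{1-b^2}+O(\rho^4T^2),$$
$$X=\chi+\frac{ab}{1-b^2}\big(1+O(\rho^2)\big).$$
Hence $W'=(1-b^2+\rho b'-a^2/3)/(\rho^2v)+O(\rho^2T^2)$. The identities $v'/v=-2t+2\kappa tv$ and $\kappa^2t^2v=v-\kappa t'$ turn this into
$$W'=\Big(\frac{\hat W}h+\frac34\kappa t+\frac23\chi-\kappa\theta\Big)'+O(\rho^2T^2).\tag{4.4}$$

Write $\tilde\chi=\chi-i\pi/2$. On $\mathcal N$, up to factors $1+O(\rho^2|s|^2)$,
$$t=\frac1{\rho s},\qquad a=\frac\epsilon2,\qquad b=\frac1{2s},\qquad\tilde\chi=\epsilon s,\qquad\hat W-i\ell=\kappa^2\rho s .$$
This proves (4.2).

The function $W'$ is even in $s$ and real for real $s$, and $W$ is imaginary on the imaginary axis. So $W$ is the sum of an imaginary constant $iL$ and an odd function that is real for real $s$. Integrate (4.4), with error $O(\rho^2T)$, and separate the even and odd parts. This gives the value of $L$ and (4.1).

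These formulas imply that
$$\partial_s\log R=\frac1s-\frac1{s(4s^2-1)}-\frac{2s(4s^2-3)}{4s^2-1}+O(\rho^2|s|^3)=\frac2s-2s+O(\rho^2|s|^3).$$
This is (4.3), with $\Xi>0$ because $R$ is positive on the imaginary segment.

To find $\Xi$, integrate along that segment as far as $s=-i\rho^{-1/4}$. Since $\tilde\chi=O(1/T)$, the error in (4.4) contributes $o(1)$ to $\int\tilde\chi\,dW$. Up to $o(1)$, the four main terms contribute
$$\frac{\kappa I-\pi\ell}{2h}+\frac{s^2}2,\qquad\frac34(1-\log\cosh\chi),\qquad\frac{\pi^2}{12},\qquad\kappa\Big(\Lambda-\frac{\pi^2}4\Big).$$
The first uses (3.1), and the second uses $\kappa t=\tanh\chi$. Further,
$$(X-\chi)W'=\tfrac14v\tanh\chi\,\big(1+O(\rho^2T^2)\big),$$
which integrates to $\frac14\log\cosh\chi+o(1)$. At the endpoint, $A\sim\cosh\chi$ and $\cosh^2\chi\sim-\epsilon^2s^2$. We conclude that
$$\log\Xi=-\frac{\kappa I-\pi\ell}h-\frac32-\frac{\pi^2}6-2\kappa\Lambda+\frac{\kappa\pi^2}2+o(1).$$
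Subtracting $\pi L$ completes the proof. ∎

The map $s\mapsto s+3/(4s)$ sends $\{|s|>\sqrt3/2,\ \operatorname{Im}s<0\}$ conformally onto the lower half-plane. Its critical points $\pm\sqrt3/2$ are simple. The error in (4.1) is $o(1)$ for bounded $s$, and is at most $Cc_0^2|s|$ everywhere. By Rouché's theorem and symmetry, $W$ has simple real critical points $\pm s_c$, with values $iL\pm\alpha$, where
$$s_c=\sqrt3/2+O(\rho^2),\qquad\alpha=\sqrt3/\epsilon+O(\rho).$$

Let $d=\min_\pm|\zeta\mp\alpha|$. For the same reasons, the equation $W=iL+\zeta$ has a holomorphic solution $s(\zeta)$ for $\operatorname{Im}\zeta<0$ and $|\zeta|\le2c_1/h$, if $c_1$ is small. This solution continues to the disc of radius $cd$ about each such $\zeta$. It agrees with the branch $\vartheta$ of Chapter 3, as one sees on the imaginary axis. For small $\epsilon d$, it is a convergent power series in $\mu\sqrt{\zeta\mp\alpha}$, with bounds uniform in the parameters:
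$$s=s_c+\mu\sqrt{\zeta-\alpha}+\cdots,\qquad s=-s_c-i\mu\sqrt{\zeta+\alpha}+\cdots.\tag{4.5}$$
The roots are principal, and the displayed coefficients are correct up to factors $1+o(1)$.

### 4.2 The Fourier coefficients

Fix $k_*\ge1$, and write $\omega_k=(2k-1)\pi$. Choose $\sigma$ small in terms of $c_1$ and $k_*$, then $B$ large, and then $K$ large. Take
$$\Omega=\Omega_1\cup\{|\operatorname{Re}hz|\le c_1,\ |\operatorname{Im}z|\le L-K\}.$$
Let $\delta(z)$ be a small constant multiple of the minimum of $1/h$ and the distance from $z$ to the four points $\pm iL\pm\alpha$. By Lemma 3.1 and (4.2), the pair $(\Omega,\delta)$ is admissible, and $\eta=O(\epsilon)$. So Proposition 2.2 applies.

On the lower half-plane, put $r(\zeta)=\sqrt\zeta$ and
$$u_+(\zeta)=\sum_{j\ge1}\mathcal Tr(\zeta-j),\qquad u_-(\zeta)=-\sum_{j\ge0}\mathcal Tr(\zeta+j),\qquad f_\pm=r'u_\pm .$$
Each of $r,r',f_+,f_-$ satisfies $\Delta^2f=O(|\zeta|^{-3/2})$ on $\operatorname{Im}\zeta\le-1$. For such $f$, set
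$$\hat f(k)=\frac14\int_{\operatorname{Im}\zeta=-K}\Delta^2f(\zeta)\,e^{i\omega_k\zeta}\,d\zeta .$$
This does not depend on $K$. It is a regularized Fourier transform, since $\Delta$ acts as multiplication by $-2$ at frequency $\omega_k$. Hankel's formula gives
$$\hat r(k)=-\sqrt\pi\,e^{-i\pi/4}\omega_k^{-3/2}\qquad(k\ge1).$$
Finally, put $\nu_+=-2/\sqrt3$ and $\nu_-=-2i/\sqrt3$.

**Proposition 4.2.** *For $1\le k\le k_*$,*
$$D_k=\Xi\,\epsilon^2\mu\,e^{-\omega_kL}\Big\{\sum_\pm Y_\pm e^{\pm i\omega_k\alpha}\big(\hat r(k)+\mu\nu_\pm\hat f_\pm(k)\big)+o(\mu)\Big\}.\tag{4.6}$$
*The numbers $Y_\pm$ do not depend on $k$, and*
$$Y_+=\tfrac{\sqrt3}4e^{-3/4}\big(c_+e^{i\pi/(2\rho)}+c_-e^{-i\pi/(2\rho)}\big)+o(1),\qquad Y_-=-i\,\overline{Y_+}+o(1).$$

**Proof.** Let $Y(\zeta)$ be the value of $-2R\sinh(\theta/\rho)/(\Xi\epsilon^2)$ at $s(\zeta)$. By (4.3),
$$Y=2s^2e^{-s^2+O(\rho^2|s|^4)}\sinh\big(s+\tfrac{i\pi}{2\rho}\big).$$
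Define $Y_\pm$ to be the coefficient of $\mu\sqrt{\zeta\mp\alpha}$ in the expansion of $Y$ at $\pm\alpha$. Differentiating in $s$ and using (4.5) gives the stated values. With $z=iL+\zeta$ and $\tilde p=p-i\pi u$, we have the exact identity
$$H(z)e^{2\pi ikz}=\Xi\,\epsilon^2e^{-\omega_kL}\;Y(\zeta+u)\,e^{\tilde p}\,e^{i\omega_k\zeta}.$$

*Reduction to the top side.* Two short vertical sides of $\Gamma$ lie on $|\operatorname{Re}hz|=c_1$. On them, $\operatorname{Re}s^2\ge|s|^2/2\ge c/h$, with $c$ independent of $\sigma$. By (4.3), for some $c_2>0$ independent of $\sigma$,
$$(|M|+|N|)\,|e^{2\pi ikz}|\le\Xi e^{-\omega_kL}\exp\{(-c_2+\omega_k\sigma+o(1))/h\}$$
on these sides. Lemma 3.1(2,3) carries this bound outward along the top of $\Omega_1$. For large $B$, it also covers the outer sides and $\mathcal E$. Since $\omega_k\sigma<c_2$, these contributions to (2.5) are exponentially small relative to $\Xi e^{-\omega_kL}$.

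It remains to integrate $Y(\zeta+u)e^{\tilde p}e^{i\omega_k\zeta}$ over the segment $\operatorname{Im}\zeta=-K$, $|\operatorname{Re}\zeta|\le c_1/h$. The function $Y$ is exponentially small near the ends of this segment. We may therefore integrate and sum by parts with negligible boundary terms.

*Bounds on the segment.* We claim that, for $m=1,2,3$,
$$Y^{(m)}=O(\mu d^{1/2-m}),\qquad\Delta u=O(\mu d^{-3/2}),\qquad[Y]\,\Delta\tilde p=O(\mu^3d^{-3/2}),\tag{4.7}$$
and that $u=O(\mu)$ and $\tilde p=O(\mu^2)$. Note that $\Delta\tilde p$ satisfies (2.2) with $\mathsf X-i\pi/2$ in place of $\mathsf X$.

Suppose first that $\epsilon d$ is bounded. On the disc of radius $cd$, the variable $s$ stays in a bounded part of $\mathcal N$ and varies by $O(\mu d^{1/2})$. So do $Y$, $\log\mathsf V$ and the bounded function $(\mathsf X-i\pi/2)/\epsilon$. Cauchy's estimates and (2.2) give (4.7), and indeed $\Delta\tilde p=O(\mu^3d^{-3/2})$.

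When $\epsilon d$ is large, $sY$ is bounded on the disc. Also $\Delta u=O(d^{-2})$ and $\Delta\tilde p=O(\epsilon|s|d^{-2})$, with $\epsilon|s|$ bounded. These bounds again give (4.7).

Near the imaginary axis, $u$ and $\tilde p$ are $O(\eta)=O(\mu^2)$. Summing their increments from there finishes the proof of the claim.

*Removing $\tilde p$.* By the claim, $\Delta^2\big(Y(\zeta+u)(e^{\tilde p}-1)\big)=O(\mu^3d^{-3/2})$. After two summations by parts, we may thus replace $e^{\tilde p}$ by one at a cost of $O(\mu^3)$. Moreover,
$$Y(\zeta+u)=Y(\zeta)+Y'(\zeta)\,u+O(\mu^3d^{-3/2}).$$

*The term $Y$.* For small $\epsilon d$, the power series gives $Y'''=\mu Y_\pm r'''(\zeta\mp\alpha)+O(\mu^3d^{-3/2})$. On the range $d\ge c/\epsilon$, the bound $O(\mu d^{-5/2})$ integrates to $O(\mu^4)$. Three integrations by parts therefore yield
$$\int Ye^{i\omega_k\zeta}d\zeta=\mu\sum_\pm Y_\pm e^{\pm i\omega_k\alpha}\,\hat r(k)+O(\mu^3).$$

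*The term $Y'u$.* By (4.2) and (4.5), locally uniformly in $\zeta$,
$$\frac{\mathsf V(iL\pm\alpha+\zeta)}{\mathsf V(iL\pm\alpha)}=1+\mu\nu_\pm r(\zeta)+o(\mu).$$
So (2.2) gives $\mu^{-1}\Delta u(iL\pm\alpha+\zeta)\to\nu_\pm\mathcal Tr(\zeta)$. Sum these increments from the imaginary axis, using (4.7) for domination. We find that $\mu^{-1}u(iL\pm\alpha+\zeta)\to\nu_\pm u_\pm(\zeta)$.

Since $\Delta^2(Y'u)=O(\mu^2d^{-3/2})$, two summations by parts and dominated convergence give
$$\int Y'u\,e^{i\omega_k\zeta}d\zeta=\mu^2\sum_\pm Y_\pm\nu_\pm e^{\pm i\omega_k\alpha}\hat f_\pm(k)+o(\mu^2).$$
Adding the two terms proves (4.6). ∎

**Proof of Theorem 1.2.** Since $\alpha=\sqrt3\kappa/\rho+o(1)$, the case $k=1$ of (4.6) reads
$$D_1=-i\,\frac{\sqrt3\,e^{-3/4}}{2\pi}\,\Xi\,\epsilon^2\mu\,e^{-\pi L}\big(S(\kappa,\rho)+o(1)\big).$$
On the top side of $\Gamma$, the ratio of $q/(1-q)$ to $q$ is exponentially close to one, and the rest of $\Gamma$ is negligible. So (2.5) and $D(0)=0$ imply that, for real $z$,
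$$D(z)=-\frac{\sqrt3\,e^{-3/4}}{\pi}\,\Xi\,\epsilon^2\mu\,e^{-\pi L}\big(S\sin2\pi z+o(1)\big).$$

For small real $\theta$, both $X/(\kappa\theta)$ and $hW'$ equal $1+O(\theta^2+\rho^2)$. Also $u$ and $p$ are $o(1)$ on $\Omega\cap\mathbb R$. Hence
$$\log M=-\rho^{-2}\theta^2\big(1+O(\theta^2+\rho^2)\big)+\theta/\rho+o(1).$$
Terms of $F$ for which $|\theta|$ exceeds a fixed constant are negligible, by Lemma 3.1 and (2.4). The other terms form a Riemann sum, and
$$F\sim h^{-1}\int_{\mathbb R}e^{-\theta^2/\rho^2+\theta/\rho}d\theta=\frac{\sqrt\pi\,e^{1/4}}{\kappa\rho}.$$
Divide $D$ by $F$, insert the value of $\Xi e^{-\pi L}$ from Lemma 4.1, and use (2.3). This gives the formulas for $\mathcal M$ and $\lambda_{\max}$.

For the derivative, apply the same contour argument to $H'$, which Cauchy's estimate controls on $\Gamma$. On the real line, the map $\theta_i\mapsto\theta_{i+1}$ has derivative $1+O(h)$. Differentiation thus costs at most a factor $C(j+1)(1+Ch)^j$ in the $j$-th tail term, and (2.4) absorbs this. So the formula for $D$ may be differentiated. At $y=0$ we have $D=0$, so that $(D/F)'=D'/F$ there. ∎

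### 4.3 The window does not close

At certain resonant parameters, the first-order terms in (4.6) cancel for every $k$ at once. The second-order terms are then decisive. For $k\ge1$, set
$$q_k=\frac{\nu_+\hat f_+(k)-\nu_-\hat f_-(k)}{\hat r(k)} .$$

**Lemma 4.3.** *The sequence $(q_k)$ is not an arithmetic progression.*

**Proof.** Suppose that it is. Since $\widehat{r'}(k)=-i\omega_k\hat r(k)$, there are constants $\beta,\beta'$ such that
$$f=\nu_+f_+-\nu_-f_--\beta r-\beta'r'$$
has $\hat f(k)=0$ for all $k\ge1$. Letting $K\to\infty$ shows that $\hat f(k)=0$ for $k\le0$ as well. The antiperiodic function
$$\Sigma(\zeta)=\sum_{j\in\mathbb Z}(-1)^j\Delta^2f(\zeta+j)$$
has Fourier coefficients $4\hat f(k)$. So it vanishes on the lower half-plane.

Write $r_j=\sqrt{\zeta+j}$, and continue $\Sigma$ within the disc $|\zeta+\frac12|<1$ punctured at $0$ and $-1$. Loops around the punctures change the signs of $r_0$ and $r_1$ independently, and they fix every other $r_j$. We have
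$$\mathcal Tr(\zeta+j)=\tfrac12(r_j+r_{j+1})-\tfrac23(r_{j+1}^3-r_j^3).$$
For $i\ne j$, the sum $u_+(\zeta+j)$ therefore depends on $r_i$ only through a summand $r_i\mathbf 1_{i<j}$. Likewise, $u_-(\zeta+j)$ depends on $r_i$ only through a summand $-r_i\mathbf 1_{i>j}$.

On each tail of the series, a sign change thus alters $f(\zeta+j)$ by a multiple of $1/r_j$, with coefficient independent of $j$. The series for $\Sigma$ still converges locally uniformly, so it may be continued term by term.

Take the part of $\Sigma$ that is odd in both $r_0$ and $r_1$. Only $f(\zeta)$ and $f(\zeta+1)$ contribute to it, and it equals
$$2\nu_-\frac{r_1}{r_0}-2\nu_+\frac{r_0}{r_1}.$$
This is not identically zero, which contradicts $\Sigma=0$. ∎

**Proof of Theorem 1.4.** Choose $j$ with $q_j-2q_{j+1}+q_{j+2}\ne0$, and take $k_*=j+2$. We claim that, for small $\rho$, the braces in (4.6) have modulus at least $c\mu$ for some $k\in\{j,j+1,j+2\}$.

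If not, all three are $o(\mu)$ along a sequence of parameters with $\rho\to0$. Since $c_+>c_-$, the numbers $Y_\pm$ are bounded away from zero. For these three values of $k$, we obtain
$$-\frac{Y_-}{Y_+}e^{-2i\omega_k\alpha}=1+\mu q_k+o(\mu).$$
The left-hand sides form an exact geometric progression. Comparing the square of the middle term with the product of the outer terms gives $q_j-2q_{j+1}+q_{j+2}=0$. This contradiction proves the claim.

Hence $|D_k|\ge e^{-C/\rho^2}$ for one of these $k$. The theorem follows from $|D_k|\le(\lambda_{\max}-1)\sup F$ and $F=O(1/\rho)$. ∎

**Proof of Corollary 1.5.** When $(\sqrt3\kappa+\frac12)/\rho=n+\frac34$ for an integer $n$, we have $(-1)^nS\ge c_+-c_->0$. By Theorem 1.2, the sign of $\mathcal M'_{\kappa,\rho}(1)$ eventually alternates along these values.

Now let $\kappa=1$. Fix a value of $\theta_0$ whose margin differs from one at $\rho=1$, and regard this margin as a function of $\rho$. It is continuous on $(0,1]$ by (2.4).

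It is also analytic on $(0,1)$. Indeed, $G\pm V/2=\theta\pm\rho\operatorname{artanh}(\rho(1\pm t)/2)$ has derivative at least one on $\mathbb R$, so each $\theta_i$ is analytic in $\rho$. For complex $\rho$ near a point of $(0,1)$, and for large $\operatorname{Re}\theta_i$,
$$\theta_{i+1}=\theta_i+\rho\operatorname{artanh}\rho+O(|e^{-2\theta_i}|),\qquad M_{i+1}/M_i,\ N_{i+1}/N_i=O(|e^{-2\theta_i}|).$$
The left tail is symmetric, so both sums converge uniformly on a complex neighbourhood.

The margin therefore equals one at only finitely many points of $[\rho_1,1]$. Theorem 1.4 excludes roots below $\rho_1$. ∎

## Chapter 5. Low $\kappa$: the approach to Brownian Boost

In this limit, the singularity at $\theta=i\pi/2$ is governed by a single recurrence that has no parameters. We analyse it first and then prove Theorem 1.3.

### 5.1 The constant $\Theta$

The recurrence is
$$s_{j+1}-s_{j+1}^{-2}=s_j+s_j^{-2},\tag{5.1}$$
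where $|s_j|$ is large and $s_{j+1}$ is the solution close to $s_j$. In the coordinate $Z=(s-s^{-2})^3/6$, it becomes
$$Z\mapsto Z+1+\tfrac13s^{-6}=Z+1+O(Z^{-2}).$$
This is a holomorphic germ at infinity with real coefficients. Its Fatou coordinates are
$$U_+=Z+\tfrac13\sum_{j\ge0}s_j^{-6},\qquad U_-=Z-\tfrac13\sum_{j<0}s_j^{-6}.$$
We use three classical facts about germs $Z+1+O(Z^{-2})$; see [DS].

- The function $U_\pm$ is holomorphic for large $Z$ with $|\arg(\pm Z)|<3\pi/4$.
- Both have the same asymptotic expansion $Z+\sum_{n\ge1}\mathsf c_nZ^{-n}$. It is the unique formal series of this shape that conjugates the germ to the unit translation.
- Far down in the lower half-plane, $U_+-U_-=\sum_{k\ge1}\mathsf b_ke^{-2\pi ikU_-}$, and this series converges.

**Lemma 5.1.** *The limit $\Theta$ exists, it equals $\mathsf b_1$, and it is positive.*

**Proof.** Substitute $6Z=(s\mp s^{-2})^3$ into the conjugacy equation and expand in powers of $s^{-6}$. This shows that the formal series is
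$$Z+\sum_{k\ge1}(-1)^{k-1}g_k(6Z)^{1-2k},$$
with $g_k$ as in (1.2).

Consider the function that equals $U_+-Z$ on the right half-plane and $U_--Z$ on the left. Near infinity, it is the sum of a holomorphic function and the Cauchy integrals of its jumps along the two imaginary rays. The jump at $-ix$ is
$$\mathsf b_1e^{-2\pi x}(1+O(1/x))+O(e^{-4\pi x}),$$
and the jump at $ix$ is its complex conjugate. Expanding the Cauchy kernel gives
$$\mathsf c_n=\frac{(n-1)!}{\pi(2\pi)^n}\Big(\operatorname{Re}\big((-i)^{n-1}\mathsf b_1\big)+O\big(|\mathsf b_1|/n+2^{-n}\big)\Big).$$
Even values of $n$ show that $\mathsf b_1$ is real. Odd values show that $\Theta$ exists and equals $\mathsf b_1$. If $\Theta=0$, then
$$g_k=O\big((2k)!\,(3/2\pi)^{2k}\big)=O(k!^2).\tag{5.2}$$

We now show that the $g_k$ are positive and grow faster than this. Put $E_{n,k}=g_k\binom{2n+4k-3}{2n-2k+1}$. Put $x_k=6E_{k,k-1}/E_{k,k}$ for $k\ge2$, and $x_k=0$ for $k\le1$. Writing $(m)_4=m(m-1)(m-2)(m-3)$, we have
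$$\frac{E_{k+l,k-1}}{E_{k+l,k}}=\frac{x_k\,\beta_{k,l}}{(2l+2)(2l+3)},\qquad\beta_{k,l}=\frac{(6k-3)_4}{(6k-3+2l)_4}\le1 .$$
So (1.2) may be written
$$\frac6{x_n}=1-\frac{x_{n-1}\beta'}{20}\Big(1-\frac{x_{n-2}\beta''}{42}\,\varrho\Big),\qquad\beta'=\beta_{n-1,1},\quad\beta''=\beta_{n-2,2}.\tag{5.3}$$
Here $\varrho=1-\frac1{72}x_{n-3}\beta_{n-3,3}(1-\cdots)$ is the rest of the nested alternating sum.

We prove by induction that
$$\max\{6,\ 8.4(1-2/n)\}\le x_n\le12\qquad(n\ge2).$$
We have $x_2=6$. The inductive hypothesis places each nested bracket in $[0,1]$, and it places $\varrho$ in $[\frac56,1]$. Also
$$\beta'=\frac{(6n-11)(6n-12)}{(6n-7)(6n-8)}\le1-\frac4{3n}.$$
For $n\le7$, this gives $\beta'\le\frac56$. Then $6\le x_n\le12$, which is all that is required for these $n$.

For $n\ge8$, we have $\beta'\ge1-\frac8{5n}$ and $\beta''\ge1-\frac4n$. The inductive hypothesis gives
$$x_{n-1}\beta'\ge8.4\Big(1-\frac4n\Big),\qquad x_{n-2}\beta''\ge8.4\Big(1-\frac{20}{3n}\Big).$$
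The bracket in (5.3) thus lies between $\frac57$ and $\frac56(1+\frac4{3n})$. It follows that
$$\tfrac12\le6/x_n\le0.7+1.2/n,$$
and this closes the induction.

Consequently every $g_k$ is positive, and
$$\frac{g_k}{g_{k-1}}=\frac6{x_k}\cdot\frac1{6k-3}\binom{6k-7}3\ge(3-o(1))k^2 .$$
This rules out (5.2), so $\Theta>0$. ∎

Suppose that $s_0^3/6=\zeta+O(1/K)$, where $\operatorname{Im}\zeta=-K$ and $|\operatorname{Re}\zeta|\le1$. Then $Z=\zeta-\frac12+O(1/K)$, and the lemma yields
$$\tfrac13\sum_{j\in\mathbb Z}s_j^{-6}=-\Theta\,e^{-2\pi i\zeta}\big(1+O(1/K)\big).\tag{5.4}$$

### 5.2 The margin at low $\kappa$

**Proof of Theorem 1.3.** Here $h\asymp\kappa$. Set $L=\pi/(4h)$, let $d$ be the distance from $z$ to $\{\pm iL\}$, and take
$$\Omega=\{|\operatorname{Im}z|\le L-K\},\qquad\delta=cd .$$
We let $\kappa\searrow0$ with $K$ fixed, and afterwards let $K\to\infty$. The constants in terms $O(1/K)$ do not depend on $K$.

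*Admissibility.* Let $\hat\vartheta_0$ be the function $\hat\vartheta$ of Chapter 3 for $\kappa=0$. It continues across the boundary of its strip, except at $\pm i\pi/4$. For $\theta=\hat\vartheta_0(\hat z)$, we have
$$\hat z-i\pi/4\sim-\tfrac13(\theta-i\pi/2)^3\ \text{ near }i\pi/4,\qquad \hat z\sim\pm\tfrac18e^{\pm2\theta}\ \text{ at }\pm\infty .$$
So $\theta=\hat\vartheta_0(hw)$ is holomorphic on each disc $|w-z|<2cd$, and there
$$|\cosh^2\theta|\asymp(hd)^{2/3}+hd,\qquad T\asymp1+(hd)^{-1/3}.$$
In particular, $\kappa T^3$ is bounded. Since $a=O(\kappa|1-t^2|)$ and $b=\kappa ta$, the definitions give
$$\frac{V\cosh^2\theta}h,\ \ G',\ \ A,\ \ \frac X{\kappa t}\ =\ 1+O(\kappa^2T^4),\qquad G-\theta=O\big(\kappa^2|t||1-t^2|\big).\tag{5.5}$$
Integrating, $W(\hat\vartheta_0(hw))=w+O(\kappa T+\kappa^2|w|)$. This error is $o(d)$, and it is $o(1)$ when $hw$ is bounded. Rouché's theorem now continues $\vartheta$ to the discs of radius $cd$.

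Thus $(\Omega,\delta)$ is admissible, and all the integrals of $\delta^{-2}$ are $O(1/K)$. Proposition 2.2 applies, with $u,p=O(1/K)$.

*A nearly conserved quantity.* Put $\xi(z)=(G-V/2)(\theta(z))$, so that $\xi(z+1)=(G+V/2)(\theta(z))$. Define
$$\Pi=P\exp\{X(\theta)+\rho^{-2}\sinh^2\xi\},\qquad\phi(\theta)=-2e^{-\rho^{-2}\sinh^2\theta}\sinh(\theta/\rho).$$
By (2.1) and (5.5),
$$\Delta\log\Pi=-2X+\rho^{-2}\sinh2G\,\sinh V=O(\kappa^3T^5),\qquad H=\Pi\,\phi(\theta)\big(1+O(\kappa^2T^4)\big).$$
Near the imaginary axis, $2\int_0^\theta X\,dW=\rho^{-2}\sinh^2\theta+o(1)$. Summing the increments from there gives
$$\log\Pi=O(1/K)+o(1)+O(\kappa^3|z|)\quad\text{on }\Omega .$$

*Telescoping.* Let $\mathcal U(\xi)=h^{-1}\int_{-\infty}^\xi\phi\cosh^2$. The integrand is odd, so $\mathcal U$ also vanishes at $+\infty$. On $\Omega$, we have $\operatorname{Re}\sinh^2\theta\ge ch|z|-C$. Hence $h\,\mathcal U$ and its first five derivatives are $O(e^{-ch|z|})$ on a small fixed disc about $\theta(z)$. In particular, the series for $D$ converges throughout $\Omega$, and $\sum_j\Delta(\Pi\,\mathcal U(\xi))(z+j)=0$.

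Work on the line $\operatorname{Im}z=L-K$. Expansion about the midpoint $G$ gives
$$\Delta\,\mathcal U(\xi)=V\,\mathcal U'(G)+\tfrac1{24}V^3\,\mathcal U'''(G)+O\big(\kappa^4T^{10}e^{-ch|z|}\big).$$
Put $\phi_*=\phi(i\pi/2)=-2ie^{1/\rho^2}\sin\frac\pi{2\rho}$. Near $i\pi/2$, we have $h\,\mathcal U'''=-2\phi_*+O(1/T)$. Combining this with (5.5) and the bound on $\Delta\log\Pi$, we obtain
$$H=\Delta\big(\Pi\,\mathcal U(\xi)\big)-\tfrac1{12}\Pi\,\phi_*h^2t^6\,\mathbf 1_{hd\le1}+O\big(\kappa^2T^5e^{-ch|z|}\big).$$
Along $z+\mathbb Z$, the first term sums to zero and the error sums to $O(\kappa^{1/3})$.

*The limit at the singularity.* Let $z=iL+\zeta$, with $\operatorname{Im}\zeta=-K$ and $|\operatorname{Re}\zeta|\le1$. Define $s_j$ by
$$\theta(z+j)=i\pi/2+(h/2)^{1/3}e^{-i\pi/3}s_j .$$
For each fixed $j$, we have
$$s_j^3/6=\zeta+j+O(1/K)+o(1),\qquad \tfrac1{12}h^2t^6=\tfrac13s_j^{-6}+o(1).$$
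By (5.5), the first equation of (2.1) converges in these variables to (5.1). The bound $|h^2t^6|\le C|\zeta+j|^{-2}$, valid when $hd\le1$, permits dominated convergence. So (5.4) gives
$$D(iL+\zeta)=\phi_*\Theta\,e^{-2\pi i\zeta}\big(1+O(1/K)\big)+o(1).$$

*Return to the real line.* The function $D$ is holomorphic and periodic on $\Omega$, so its Fourier coefficients may be computed at height $L-K$. We find that
$$D_1=e^{-2\pi L}\big(\phi_*\Theta+O(1/K)+o(1)\big),\qquad D_k=O(e^{-2\pi k(L-K)})\quad(k\ge2).$$
Since $D$ is real on the real axis and $D(0)=0$, it follows that
$$D(z)=-4\Theta\,e^{1/\rho^2-2\pi L}\Big(\sin\frac\pi{2\rho}\,\sin2\pi z+O(1/K)+o(1)\Big)$$
for real $z$. This formula may be differentiated in $z$.

On the real line, $M=\Pi\,e^{-\rho^{-2}\sinh^2\theta+\theta/\rho}(1+o(1))$ and $\Delta\theta\sim h\cosh^{-2}\theta$. The Riemann sum $hF$ therefore equals $J(\rho)+O(1/K)+o(1)$. Divide $D$ by $F$, apply (2.3), and let $K\to\infty$. ∎

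## Epilogue: Directions

*Is the window ever closed?* The threshold in Theorem 1.4 is not explicit, so our results do not decide the nine apparent roots of [H2] individually. We conjecture that $\lambda_{\max}>1$ on all of $(0,1]^2$. We have also not addressed the bound $\lambda_{\max}\le1+10^{-4}$ conjectured in [H2].

*The corner.* When $\kappa$ and $\rho$ tend to zero together, we prove only the upper bound of Theorem 1.1. We expect a prefactor that depends on $\kappa/\rho$ and interpolates between Theorems 1.2 and 1.3. It would show how the curves of phase reversal leaving the line $\kappa=1$ connect to the points $\rho=\frac12,\frac14,\frac16,\dots$ on the Brownian Boost line.

## References

[BGM] I. Baldomá, D. Gil-Rams and P. Martín. Splitting of separatrices in generalized standard maps. arXiv:2611.19842.

[CCK] O. Costin, R. D. Costin and M. Kohut. Rigorous bounds of Stokes constants for some nonlinear ODEs at rank one irregular singularities. arXiv:math/0608316.

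[DFLW] S. Deng, Q. Fu, J. Li and Z. Wu. On rent dissipation in dynamic multi-battle contests. arXiv:2604.20192.

[DS] A. Dudko and D. Sauzin. The resurgent character of the Fatou coordinates of a simple parabolic germ. arXiv:1307.8093.

[ET] C. Ewerhart and J. Teichgräber. Multi-battle contests, finite automata, and the tug-of-war. Working paper, 2019.

[FS] B. Fiedler and J. Scheurle. Discretization of homoclinic orbits, rapid forcing and "invisible" chaos. *Mem. Amer. Math. Soc.* 119, no. 570, 1996.

[FrS] A. Fruchard and R. Schäfke. Analytic solutions of difference equations with small step size. *J. Difference Equ. Appl.* 7, 2001.

[G] V. Gelfreich. A proof of the exponentially small transversality of the separatrices for the standard map. *Comm. Math. Phys.* 201, 1999.

[H1] A. Hammond. On the Trail of Lost Pennies: player-funded tug-of-war on the integers. arXiv:2209.07451.

[H2] A. Hammond. From tug-of-war to Brownian Boost: explicit ODE solutions for player-funded stochastic-differential games. arXiv:2510.07682.

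[HV] C. Harris and J. Vickers. Racing with uncertainty. *Rev. Econom. Stud.* 54, 1987.

[KST] E. Karagözoğlu, Ç. Sağlam and A. R. Turan. Tullock brings perseverance and suspense to tug-of-war. CESifo Working Paper 8103, 2020.
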